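\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corr}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{partone}{Theorem 2 (i)}
\newtheorem*{parttwo}{Theorem 2 (ii)}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{exmp}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\att}{\mathtt{a}}
\newcommand{\btt}{\mathtt{b}}
\newcommand{\Acl}{\mathcal{A}}

\title{A short proof that commutator length is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuer proved that it is NP-complete to decide whether a given element of a non-abelian free group is a product of a given number of commutators. Hardness passes to every group that retracts onto such a free group.

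We give a short elementary proof of both statements. It encodes numerical three-dimensional matching in the exponents of a single word $\att^{x_1}\btt\,\att^{x_2}\btt\cdots\btt\,\att^{x_m}\btt^{-(m-1)}$. One direction of the reduction is a commutator identity, and the other is a count of the components of a graph.
\end{abstract}

\section{Introduction}

For elements $u,v$ of a group $G$ we write $[u,v]=uvu^{-1}v^{-1}$. Every $g\in[G,G]$ is a product of such commutators, and the number of factors in a shortest product is the \emph{commutator length} $\cl_G(g)$. In topological terms, it is the least genus of an orientable surface bounded by a loop representing $g$.

In free groups commutator length is computable, by work of Goldstein--Turner \cite{GT}, Culler \cite{Culler} and Bardakov \cite{Bardakov}. To measure the cost of this computation one uses the following problem.

\begin{defn*}[CL-$G$]
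Fix a group $G$ and a generating set $S$. An instance of CL-$G$ consists of a word $\tilde g$ in $S^{\pm1}$ representing some $g\in[G,G]$, and an integer $k\geq0$. Its size is $|\tilde g|+k$, and the question is whether $\cl_G(g)\leq k$.
\end{defn*}

We give a new proof of the main theorem of \cite{Heuer}.

\begin{theorem}[Heuer]\label{thm:main}
CL-$G$ is NP-complete for every non-abelian free group $G$. If a group $G$ retracts onto a non-abelian free group, then CL-$G$ is NP-hard for every generating set $S$. For such a group, $\cl_G(g)$ therefore cannot be computed in time polynomial in $|\tilde g|$, unless P=NP.
\end{theorem}

In the first statement, words are written in a free basis or in any finite generating set. It matters that $k$ belongs to the input: for fixed $k$ the problem is solvable in polynomial time in free groups \cite{BIF,Wang}. For the more general problem of solving quadratic equations in free groups, NP-completeness is due to Kharlampovich, Lys\"enok, Myasnikov and Touikan \cite{KLMT}.

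\subsection*{Method}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{Heuer}, which has four steps. It identifies the commutator length of certain chains with a cyclic block interchange distance. It passes from chains to single elements. It proves the distance hard over four letters, by adapting \cite{RSW} and checking $16^4$ cases by computer. Finally, it passes from four letters to two using Hall's marriage theorem.

We avoid all four steps by working with one word in $F_2=F(\att,\btt)$. Let $x=(x_1,\ldots,x_m)$, $m\geq2$, be a list of non-zero integers with sum $0$, and set
\[
w_x=\att^{x_1}\,\btt\,\att^{x_2}\,\btt\cdots\btt\,\att^{x_m}\,\btt^{-(m-1)}\in[F_2,F_2].
\]
A \emph{zero-sum partition} of $x$ is a partition of $\{1,\ldots,m\}$ into non-empty parts $I$, each satisfying $\sum_{i\in I}x_i=0$.

\begin{theorem}\label{thm:zerosum}
Let $x$ and $w_x$ be as above.
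\begin{itemize}
\item[(i)] If $x$ has a zero-sum partition into triples, then $\cl_{F_2}(w_x)\leq m/3$.
\item[(ii)] There is a zero-sum partition of $x$ with at least $m-2\,\cl_{F_2}(w_x)$ parts.
\end{itemize}
\end{theorem}

Suppose that $m=3n$ and that no two entries of $x$ sum to $0$. Then Theorem \ref{thm:zerosum} shows that $\cl_{F_2}(w_x)\leq n$ exactly when $x$ splits into zero-sum triples. Numerical three-dimensional matching is a question of this form. Its strong NP-completeness \cite{GJ} is the only result that our argument uses without proof.

Several ingredients come from earlier work. The fact that exchanging two subwords costs one commutator is central to \cite{BIF} and \cite{Heuer}. Numbers from a packing problem are stored as exponents in \cite{RSW,KLMT,Heuer}. The closest precedent for part (ii) is Brantner's lower bound for stable commutator length \cite{Brantner}; see Remark \ref{rmk:brantner}. Our contribution is to observe that, for the words $w_x$, these upper and lower estimates meet and decide a matching problem.

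\subsection*{Organization of this article}

Section \ref{sec:prelim} proves the two classical facts that we need and deduces membership in NP. Theorem \ref{thm:zerosum} is proved in Section \ref{sec:zerosum}, and the reduction is given in Section \ref{sec:hard}. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The results of this section are known. We include proofs to keep the article self-contained.

\subsection{Exchanging two factors}

\begin{lemma}\label{lemma:swap}
For any elements $A,P,R,Q,D$ of a group there is a commutator $c$ with
\[
A\,P\,R\,Q\,D=c\cdot A\,Q\,R\,P\,D.
\]
\end{lemma}

\begin{proof}
We have $[PR,QR]=PRQ\,(QRP)^{-1}$. Take $c=A[PR,QR]A^{-1}$. As a conjugate of a commutator, this is a commutator.
\end{proof}

\subsection{Commutator length in free groups}

Let $F=F(\Acl)$ be free with basis $\Acl$. A \emph{labelled graph} is a finite connected directed graph whose edges carry labels from $\Acl$. Loops and multiple edges are allowed. Its \emph{rank} is
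\[
\#\text{edges}-\#\text{vertices}+1.
\]
A \emph{step} $e$ crosses an edge in one of the two directions, and $\bar e$ denotes the opposite step. A forward step reads the label of the edge, and a backward step reads its inverse.

\begin{defn}
A \emph{double trace} of a word $w$ is a labelled graph together with a closed walk that spells $w$ letter by letter and crosses every edge exactly once in each direction. Its rank is the rank of the graph.
\end{defn}

The next statement is the description of commutator length by pairings of inverse letters \cite{GT,Culler,Bardakov}, phrased in terms of graphs. We prove it using folds in the sense of Stallings \cite{Stallings}.

\begin{prop}\label{prop:trace}
Let $w\in[F,F]$ be a reduced word and let $k\geq0$ be an integer. Then $\cl_F(w)\leq k$ if and only if $w$ has a double trace of rank at most $2k$.
\end{prop}

\begin{proof}
Suppose that $w=[u_1,v_1]\cdots[u_l,v_l]$ in $F$, where $l\leq k$ and the $u_i,v_i$ are non-empty words. The unreduced word on the right has a double trace of rank $2l$, on the wedge of $2l$ subdivided circles spelling $u_1,v_1,\ldots,u_l,v_l$. It suffices to show that a free cancellation can be carried out on a double trace without raising the rank. So let $e,f$ be consecutive steps reading inverse letters.
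\begin{itemize}
\item If $f=\bar e$, remove both steps from the walk and delete their edge. Delete also the terminal vertex of $e$ if the walk no longer visits it.
\item Otherwise $\bar e$ and $f$ cross different edges, start at the same vertex and read the same letter. Identify $\bar e$ with $f$, and hence also their terminal vertices. The merged edge is now crossed twice in each direction. Remove the two steps from the walk, leaving one crossing in each direction.
\end{itemize}
Both operations produce a double trace of the shortened word. The graph loses one edge and at most one vertex, so its rank does not rise.

Conversely, take a double trace of $w$ of rank $r\leq2k$ and choose a spanning tree. Let $t_v\in F$ be the element read along the tree from the start of the walk to the vertex $v$. For a step $e$ from $u$ to $v$ reading $s$, put $y_e=t_ust_v^{-1}$. Then $y_{\bar e}=y_e^{-1}$, we have $y_e=1$ on the tree, and the product of the $y_e$ along the walk telescopes to $w$. There are $r$ edges outside the tree. Thus $w$ is the value of a word $W$ in $r$ symbols, each of which occurs exactly once with exponent $1$ and once with exponent $-1$.

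We show by induction on $r$ that any such $W$ is a product of at most $r/2$ commutators. This is clear for $r=0$. For $r>0$, choose a symbol whose two occurrences are closest together. If they are adjacent, cancel them and apply induction. If not, any symbol between them has its other occurrence outside. So, after renaming and inverting symbols, Lemma \ref{lemma:swap} gives
\begin{align*}
W&=A\,(yB)\,(zCy^{-1})\,(Dz^{-1})\,E\\
 &=c\cdot A\,(Dz^{-1})\,(zCy^{-1})\,(yB)\,E=c\cdot ADCBE,
\end{align*}
where $y,z$ are symbols and $c$ is a commutator. The word $ADCBE$ is of the same kind in $r-2$ symbols, which completes the induction.
\end{proof}

\begin{corr}\label{corr:np}
CL-$F$ is in NP.
\end{corr}

\begin{proof}
If the input is not written in a free basis, substitute a fixed word in the basis for each of the finitely many generators. Freely reduce to obtain $w$. A double trace of $w$ of rank at most $2k$ serves as a certificate. It has $|w|/2$ edges and can be checked in polynomial time.
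\end{proof}

\section{Zero-sum partitions and CL}\label{sec:zerosum}

We now prove the two parts of Theorem \ref{thm:zerosum}. The first uses Lemma \ref{lemma:swap} and the second uses Proposition \ref{prop:trace}.

\subsection{Commutators from triples}

\begin{partone}
If $x$ has a zero-sum partition into triples, then $\cl_{F_2}(w_x)\leq m/3$.
\end{partone}

This is the case $n=m/3$, $l=m-1$ of the following claim.

\begin{claim}
Let $v$ be a product, in any order, of $l$ factors $\btt$ and $3n$ factors that are powers of $\att$. Suppose that the $3n$ exponents split into triples with sum $0$. Then $v\btt^{-l}$ is a product of $n$ commutators.
\end{claim}

\begin{proof}
If $n=0$ then $v=\btt^l$. Otherwise let $\att^p,\att^q,\att^r$ be the factors of one triple, from left to right, so that $v=A\,\att^pB\,\att^qC\,\att^rD$. Since $p+q+r=0$, Lemma \ref{lemma:swap} gives a commutator $c$ with
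\[
v=A\,(\att^pB)\,\att^q\,(C\att^r)\,D
 =c\cdot A\,(C\att^r)\,\att^q\,(\att^pB)\,D=c\cdot ACBD.
\]
The product $ACBD$ consists of the $l$ factors $\btt$ and the other $n-1$ triples, so induction applies.
\end{proof}

\begin{exmp}
For $x=(1,2,-3)$ the proof yields
$w_x=\att\btt\att^2\btt\att^{-3}\btt^{-2}=[\att\btt\att^2,\btt\att^{-1}]$.
\end{exmp}

\subsection{Partitions from commutators}

\begin{parttwo}
There is a zero-sum partition of $x$ with at least $m-2\,\cl_{F_2}(w_x)$ parts.
\end{parttwo}

\begin{proof}
Put $k=\cl_{F_2}(w_x)$. The word $w_x$ is reduced, so by Proposition \ref{prop:trace} it has a double trace on a graph $\Gamma$ with $V$ vertices and $E$ edges, where $V-E\geq1-2k$. Exactly $m-1$ edges are labelled $\btt$. Delete them, keeping all vertices, and call the result $\Gamma_\att$. In any graph the number of components is at least the number of vertices minus the number of edges. Hence the number of components of $\Gamma_\att$ is at least
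\[
V-\bigl(E-(m-1)\bigr)\geq m-2k.
\]

Let $\gamma_i$ be the portion of the walk that spells the factor $\att^{x_i}$. It lies in a single component of $\Gamma_\att$. For each component $K$ let $I_K$ be the set of all $i$ for which $\gamma_i$ lies in $K$. These sets are disjoint and cover $\{1,\ldots,m\}$. Two things remain to be checked.

\emph{Each $I_K$ is non-empty.} Every $\att$-edge lies on some $\gamma_i$. Every $\btt$-edge is crossed forwards at some point, so it joins the end of some $\gamma_i$ to the start of $\gamma_{i+1}$. As $\Gamma$ has no isolated vertex, every vertex therefore lies on some $\gamma_i$.

\emph{Each $I_K$ has sum zero.} The integer $\sum_{i\in I_K}x_i$ is the number of forward crossings of edges of $K$ minus the number of backward crossings. Each edge is crossed once in each direction, so this integer is $0$.
\end{proof}

\begin{rmk}[Stable commutator length]\label{rmk:brantner}
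The Lower Bound Theorem of \cite{Brantner} estimates the stable commutator length of $\att^{x_1}\btt^{y_1}\cdots\att^{x_m}\btt^{y_m}$ from below. The estimate depends on how many of the $x_i$, and how many of the $y_i$, are needed to form a vanishing sum, with repetitions allowed. The same paper shows that stable commutator length is hard to compute when exponents are written in binary. Theorem \ref{thm:zerosum} (ii) is an unstable relative of that estimate. Here each exponent is used exactly once, so we obtain a partition, and partition problems can remain hard when the numbers are written in unary.
\end{rmk}

\section{CL-$F_2$ is NP-hard}\label{sec:hard}

Our reduction starts from numerical three-dimensional matching.

\begin{defn}[N3DM]
An instance consists of positive integers $N$ and $p_i,q_i,r_i$ for $1\leq i\leq n$, all written in unary. The question is whether there are permutations $\sigma,\tau$ of $\{1,\ldots,n\}$ with $p_i+q_{\sigma(i)}+r_{\tau(i)}=N$ for every $i$.
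\end{defn}

This problem is NP-complete in the strong sense \cite[Problem SP16]{GJ}, that is, it is NP-complete with the unary encoding used here.

\begin{prop}\label{prop:hard}
There is a polynomial-time many-one reduction from N3DM to CL-$F_2$.
\end{prop}

\begin{proof}
If $\sum_i(p_i+q_i+r_i)\neq nN$ there is no solution, and we output the negative instance $([\att,\btt],0)$. Otherwise define $x=(x_1,\ldots,x_{3n})$ by
\[
x_i=7p_i+1,\qquad x_{n+i}=7q_i+2,\qquad x_{2n+i}=7(r_i-N)-3
\qquad(1\leq i\leq n).
\]
These integers are non-zero and have sum $0$. We output $(w_x,n)$. The word $w_x$ has length $O(nN)$ and can be written down in polynomial time.

The three kinds of entries are congruent to $1$, $2$ and $4$ modulo $7$. A sum of one, two or three numbers from $\{1,2,4\}$, with repetitions allowed, is divisible by $7$ only if it is $1+2+4$. Thus every part of a zero-sum partition of $x$ has at least three elements. Moreover, the zero-sum triples are exactly the sets $\{i,\,n+j,\,2n+l\}$ with $1\leq i,j,l\leq n$ and $p_i+q_j+r_l=N$. So the instance of N3DM is solvable if and only if $x$ has a zero-sum partition into triples.

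If there is such a partition, then $\cl_{F_2}(w_x)\leq n$ by Theorem \ref{thm:zerosum} (i). Conversely, if $\cl_{F_2}(w_x)\leq n$, then Theorem \ref{thm:zerosum} (ii) gives a zero-sum partition of the $3n$ indices with at least $3n-2n=n$ parts. Every part has at least three elements, so all parts are triples.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be generated by $S$ and retract onto a non-abelian free subgroup $H$. Choose two elements $\att,\btt$ of a basis of $H$. Composing with the map that kills the other basis elements, we obtain a retraction $G\to F_2=F(\att,\btt)$. Homomorphisms do not increase commutator length. Applied to the inclusion and to the retraction, this gives
\[
\cl_G(w)=\cl_{F_2}(w)\qquad\text{for all }w\in[F_2,F_2].
\]
Fix words in $S^{\pm1}$ representing $\att$ and $\btt$. Substituting them into $w$ increases its length by at most a constant factor, and so reduces CL-$F_2$ to CL-$G$. By Proposition \ref{prop:hard}, CL-$G$ is NP-hard. A polynomial-time algorithm for $\cl_G$ would decide CL-$G$ by comparing its output with $k$, and would therefore imply P=NP.

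If $G$ itself is a non-abelian free group, we may take $H=G$. Then CL-$G$ also lies in NP by Corollary \ref{corr:np}, so it is NP-complete.
\end{proof}

\end{document}
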